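\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\As}{\mathcal A}
\newcommand{\Bs}{\mathcal B}
\newcommand{\Fs}{\mathcal F}
\newcommand{\Ps}{\mathcal P}
\newcommand{\re}{\operatorname{Re}}

\title[Smooth pseudo-Anosov models at all temperatures]{Thermodynamics of smooth pseudo-Anosov models at all temperatures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the geometric $t$-potentials of the Gerber--Katok smooth models of pseudo-Anosov homeomorphisms. For every such model and every $t<1$ there is a unique equilibrium measure. It is Bernoulli, has exponential decay of correlations and satisfies the Central Limit Theorem, and the pressure is analytic on $(-\infty,1)$. The slow-down need not be small and the singularities need not be fixed. At $t=1$ we find the leading singular term of the pressure and the leading term of the correlations of H\"older functions, both with explicit constants. If $p$ is the largest number of prongs, the exponents are $p/(p-2)$ and $2/(p-2)$. The results also cover the Katok map, for every slow-down exponent in $(0,1)$.
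\end{abstract}

\maketitle

\section{Introduction}

In Thurston's classification, a mapping class of a closed surface that is neither periodic nor reducible contains a pseudo-Anosov homeomorphism (see \cite{FLP}). Such a map stretches one singular foliation and contracts another by a constant factor, and it is not smooth at the singularities. Gerber and Katok \cite{GK} made it smooth by slowing down the orbits near these points, as Katok \cite{Ka} had done on the torus. The resulting diffeomorphism $g$ preserves area and has neutral fixed points.

Consider the geometric potentials $\varphi_t=-t\log|Dg|_{E^u}|$ and their pressure $P(t)$. Veconi \cite{V1} proved that, given $t_0<0$, a sufficiently small slow-down can be chosen so that $P$ is analytic on $(t_0,1)$ and $\varphi_t$ has a unique, exponentially mixing equilibrium measure for each $t$ in this interval. He left open whether a given model has a phase transition at some negative $t$. His work follows that of Pesin, Senti and Zhang \cite{PSZ} on the Katok map. For the Katok map with small slow-down radius and exponent, Wang \cite{W} proved uniqueness for all $t<1$ by a specification argument, which does not give analyticity or rates of mixing. Buzzi, Crovisier and Sarig \cite{BCS} obtain these last properties for general diffeomorphisms under a strong positive recurrence hypothesis on the potential, and Luo and Yang \cite{LY} verify that hypothesis for H\"older potentials of oscillation less than the entropy on $C^\infty$ surface diffeomorphisms. This theory offers another possible route to the range $t<1$, but it does not apply at $t=1$. There, polynomial upper and lower bounds on correlations, with different exponents, are known for the Katok map \cite{PSS} and for pseudo-Anosov models \cite{V2}.

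We describe the thermodynamics of every model on the whole real line. Theorem \ref{thmA} shows that $t=1$ is the only phase transition. Theorem \ref{thmB} determines the singularity of $P$ there. For instance, $P''$ stays bounded as $t\uparrow1$ when all singularities have three prongs, diverges logarithmically when the largest number of prongs is $p=4$, and diverges like $(1-t)^{-(p-4)/(p-2)}$ when $p\ge5$. Theorem \ref{thmC} replaces the bounds on correlations at $t=1$ by an asymptotic formula, valid for all H\"older functions.

We induce on the complement of the Markov rectangles that touch the singularities. A long return then has only boundedly many possible itineraries, so the entropy estimate that restricts $t$ in \cite{PSZ,V1} is not needed. Hyperbolicity comes from a quadratic form in the manner of Lewowicz \cite{Le}, which refines the cones of \cite{Ka,GK}. Distortion comes from an exact formula for the passage by a singularity. First integrals were used to compute such passage times by Bruin and Terhesiu \cite{BT}, and Bruin, Terhesiu and Todd \cite{BTT} related the resulting tails to the pressure for almost Anosov flows. Reading off the singularity of the pressure from an induced eigenvalue follows Sarig \cite{Sa3}; see \cite{Lo} for the Manneville--Pomeau case. For correlations we use the operator renewal theory of Sarig \cite{Sa1} and Gou\"ezel \cite{Go}, which was applied to invertible systems in \cite{BMT}. None of the estimates of \cite{V1} is used.

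Sections 2 and 3 describe the maps, and Section 4 states the results. Section 5 treats the passage by a singularity. Section 6 collects the symbolic results that we quote, and Section 7 constructs the inducing scheme. The theorems are proved in Sections 8--10.

\section{Preliminaries}

Let $M$ be a closed connected orientable surface and $f:M\to M$ a pseudo-Anosov homeomorphism with dilation $\lambda>1$. Hyperbolic automorphisms of the torus are included. Put $\ell=\log\lambda$. Let $S$ be a nonempty finite invariant set containing the singularities. Write $p(x)$ for the number of stable prongs at $x\in S$, with $p(x)=2$ if $x$ is regular.

The transverse measures give \emph{flat coordinates} $s=(s_1,s_2)$ on $M\setminus S$, unique up to signs and translations, in which $f$ multiplies $s_1$ by $\pm\lambda$ and $s_2$ by $\pm\lambda^{-1}$. We write $|\cdot|$ for flat length and $D_x(r)$ for the closed flat disc of radius $r$ about $x\in S$. The stable and unstable prongs cut this disc into $2p(x)$ closed \emph{quadrants}, each with coordinates $s_1,s_2\ge0$. In these coordinates $f$ sends a quadrant at $x$ to a quadrant at $f(x)$ by $s\mapsto(\lambda s_1,s_2/\lambda)$. Two adjacent quadrants form a flat half-disc.

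The smooth coordinate $\zeta$ at $x$ is given by $s_1+is_2=\pm(2/p)\zeta^{p/2}$. We fix a Riemannian metric that is Euclidean in $\zeta$ near $S$. The Riemannian and flat distances define the same H\"older functions.

\begin{proposition}[Hiraide \cite{Hi}, Lewowicz \cite{Le}]\label{HL}
An expansive homeomorphism of $M$ is topologically conjugate to a pseudo-Anosov homeomorphism.
\end{proposition}

\begin{proposition}[see \cite{FLP}, Expos\'e 10]\label{Markov}
A pseudo-Anosov homeomorphism has Markov partitions into rectangles of arbitrarily small diameter. The associated subshift of finite type is mixing. The coding map is finite-to-one, and it is one-to-one almost everywhere for each nonatomic invariant measure.
\end{proposition}

\section{Pseudo-Anosov diffeomorphisms}

For each $x\in S$ choose $\rho_x>0$ so that the discs $D_x(\lambda^2\rho_x)$ are embedded and disjoint. Choose also a nondecreasing function $\Psi_x$ on $[0,\infty)$, smooth on $(0,\infty)$, such that
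\[
\Psi_x(u)=1\ \text{ for }u\ge\rho_x^2,\qquad \Psi_x(u)=c_xu^{\alpha_x}\ \text{ near }0,\qquad c_x>0,\quad 0<\alpha_x<1.
\]
These data should depend only on the orbit of $x$. Let $G$ be the time-one map of the vector field
\begin{equation}\label{field}
V(s)=\ell\,\Psi_x(|s|^2)\,(s_1,-s_2).
\end{equation}
For $|s|\ge\lambda\rho_x$ we have $G(s)=(\lambda s_1,s_2/\lambda)$. Define $g=f$ outside the discs $D_x(\lambda\rho_x)$. Inside them, let $g$ send each quadrant to the same quadrant as $f$ does, by the map $G$. We call any such $g$ a \emph{pseudo-Anosov diffeomorphism}.

Near $\zeta=0$ the field $V$ is homogeneous of degree $1+\alpha_xp(x)$ and smooth off the origin. Hence $g$ is a $C^{1+\eps}$ diffeomorphism, smooth off $S$, and $Dg$ is an isometry at the points of $S$. The \emph{Gerber--Katok models} of \cite{GK,V1} are those in which $S$ is the singular set and
\[
\alpha_x=(p-2)/p,\qquad c_x=(p/2)^{2\alpha_x},\qquad p=p(x).
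\]
For them $\dot\zeta=(2\ell/p)\bar\zeta^{\,p-1}$ near $x$, and $g$ is $C^\infty$.

Regard $\Psi$ as a function on $M$, equal to $1$ outside the discs. The map $g$ preserves the area element $\omega=ds_1ds_2/\Psi$, whose total mass $\As$ is finite because $\alpha_x<1$. Put $m=\omega/\As$.

Let $Q(\xi)=\xi_1^2-\xi_2^2$. Call two sufficiently close points $z,\tilde z$ a \emph{flat pair} if they lie outside the discs $D_x(\lambda\rho_x)$ or in a common flat half-disc. Then $Q(z-\tilde z)$ is well defined. From now on $c$ and $C$ denote positive constants that may change from line to line.

\begin{lemma}\label{pairs}
If $z,\tilde z$ and $gz,g\tilde z$ are flat pairs, then
\[
Q(gz-g\tilde z)-Q(z-\tilde z)\ge c\,(\Psi(z)+\Psi(\tilde z))\,|z-\tilde z|^2\ge c'|z-\tilde z|^4 .
\]
\end{lemma}

\begin{proof}
This is clear where $g=f$. For two solutions $s,\tilde s$ of \eqref{field}, with values $\Psi,\tilde\Psi$ of the slow-down function,
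\[
\frac d{dt}Q(s-\tilde s)=\ell(\Psi+\tilde\Psi)|s-\tilde s|^2+\ell(\Psi-\tilde\Psi)(|s|^2-|\tilde s|^2).
\]
The last term is nonnegative by monotonicity. In unit time, $\Psi$, $\tilde\Psi$ and $|s-\tilde s|$ change by bounded factors. Finally $\Psi+\tilde\Psi\ge c\max(|s|,|\tilde s|)^2\ge c|s-\tilde s|^2/4$.
\end{proof}

The conjugacy to a pseudo-Anosov homeomorphism goes back to \cite{Ka,GK}. We include a proof to show that it requires no smallness.

\begin{lemma}\label{expansive}
The map $g$ is expansive, and so is conjugate to a pseudo-Anosov homeomorphism.
\end{lemma}

\begin{proof}
Suppose two orbits stay within a small flat distance $\delta$ of each other. If at some time they do not form a flat pair, they lie in quadrants that meet only at the vertex, and so both are within $\delta$ of that vertex. The same then holds at all times. By \eqref{field}, only orbits in $S$ stay near $S$ forever, so the two orbits coincide.

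Otherwise $Q_n=Q(g^nz-g^n\tilde z)$ is defined for all $n\in\mathbb Z$, bounded and nondecreasing. Lemma \ref{pairs} gives $|g^nz-g^n\tilde z|\to0$, and hence $Q_n\to0$, as $n\to\pm\infty$. Thus $Q_n\equiv0$, and $z=\tilde z$ by Lemma \ref{pairs}. Now apply Proposition \ref{HL}.
\end{proof}

Consider the cones $C^+=\{Q\ge0\}$ over $M\setminus S$. We describe a line in $C^+$ by its slope $\eta=\xi_2/\xi_1$, and put $d_h(\eta,\tilde\eta)=|\operatorname{artanh}\eta-\operatorname{artanh}\tilde\eta|$. Let $\bar\Psi(z)$ be the integral of $\Psi$ over the trajectory of \eqref{field} from $z$ to $gz$, with $\bar\Psi=1$ outside the discs $D_x(\lambda\rho_x)$.

\begin{lemma}\label{cones}
For $z\notin S$, the map $Dg_z$ sends $C^+\setminus\{0\}$ into the interior of $C^+$. On $C^+$ it multiplies $Q/\Psi$ by at least $e^{2\ell\bar\Psi(z)}$, and it contracts $d_h$ by the factor $e^{-2\ell\bar\Psi(z)}$. The set $E^u(z)=\bigcap_{n\ge0}Dg^nC^+(g^{-n}z)$ is a line that depends continuously on $z\in M\setminus S$.
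\end{lemma}

\begin{proof}
The variational equation of \eqref{field} gives
\[
\frac d{dt}\frac{Q(\xi)}\Psi=2\ell|\xi|^2+\frac{2\ell\Psi_x'}{\Psi}\Big((s_1\xi_1+s_2\xi_2)^2+(s_1\xi_2+s_2\xi_1)^2\Big)\ge2\ell|\xi|^2\ge 2\ell\Psi\,\frac{Q(\xi)}\Psi .
\]
The same computation with $\Psi\equiv1$ applies where $g=f$. This proves the first two claims. The third follows because $\omega$ is invariant and
\[
\sinh d_h(\eta,\tilde\eta)=|\omega(\xi,\tilde\xi)|\,\big(Q(\xi)/\Psi\big)^{-1/2}\big(Q(\tilde\xi)/\Psi\big)^{-1/2};
\]
this bounds the derivative of the action on slopes in the length metric $d_h$.

We have $\sum_{n\geq 1}\bar\Psi(g^{-n}z)=\infty$. Otherwise the backward orbit would tend to $S$ while $|s|$ changed by only a bounded factor. So the nested cones shrink to a line. This line is continuous in $z$ because each cone is.
\end{proof}

\section{Main results}

Put $\varphi_t=-t\log|Dg|_{E^u}|$ on $M\setminus S$ and $\varphi_t=0$ on $S$. This function is continuous. An \emph{equilibrium measure} for $\varphi_t$ is an invariant probability measure that attains
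\[
P(t)=\sup_\nu\Big\{h_\nu(g)+\int\varphi_t\,d\nu\Big\}.
\]
For an invariant measure $\mu$, write
\[
\operatorname{Cor}_n(v,w)=\int v\,(w\circ g^n)\,d\mu-\int v\,d\mu\int w\,d\mu .
\]
We say that $\mu$ has \emph{exponential decay of correlations} if $\operatorname{Cor}_n(v,w)$ decays exponentially for H\"older $v,w$, at a rate that depends on $v,w$ only through the H\"older exponent. It satisfies the \emph{Central Limit Theorem} if, for each H\"older $v$ of mean zero, $n^{-1/2}\sum_{i<n}v\circ g^i$ converges in law to a centered Gaussian of variance $\sum_{n\in\mathbb Z}\operatorname{Cor}_n(v,v)$. When correlations decay exponentially, this variance vanishes only if $v$ is a coboundary in $L^2(\mu)$.

In the three theorems below, $g$ is an arbitrary pseudo-Anosov diffeomorphism.

\begin{theorem}\label{thmA}
\begin{enumerate}
\item For every $t<1$, the potential $\varphi_t$ has a unique equilibrium measure $\mu_t$. It is Bernoulli, has exponential decay of correlations, and satisfies the Central Limit Theorem. The function $P$ is real analytic and strictly convex on $(-\infty,1)$.
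\item We have $P(1)=0$. The ergodic equilibrium measures for $\varphi_1$ are $m$ and the periodic orbit measures on $S$. Moreover $\mu_t\to m$ weakly as $t\uparrow1$.
\item For $t>1$ we have $P(t)=0$, and the equilibrium measures are the invariant measures on $S$.
\end{enumerate}
\end{theorem}

For the models of \cite{V1}, the lists of measures in (2) and (3) are already given there.

To describe the transition, let $h=h_m(g)$, which is positive (Section 8). With $B$ the beta function, put
\[
\gamma_x=\frac1{\alpha_x},\qquad \kappa_x=\frac{B(\alpha_x/2,\alpha_x/2)}{4c_x\ell},\qquad K_x=\frac{2p(x)\,\ell\,\kappa_x^{\gamma_x}}{\As}.
\]
Let $\gamma=\min_x\gamma_x>1$, let $S_*=\{x\in S:\gamma_x=\gamma\}$, and let $K=\sum_{x\in S_*}K_x$. Let $N$ be the integer with $N<\gamma\le N+1$, and define
\[
\Omega(q)=\begin{cases}-\Gamma(1-\gamma)\,q^\gamma&\text{if }\gamma\notin\mathbb N,\\[2pt] \dfrac{(-q)^\gamma}{(\gamma-1)!}\log\dfrac1q&\text{if }\gamma\in\mathbb N.\end{cases}
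\]

\begin{theorem}\label{thmB}
There is a polynomial $\Pi(\eps)=h\eps+O(\eps^2)$ of degree at most $N$ such that
\[
P(1-\eps)=\Pi(\eps)+K\,\Omega(h\eps)+o(|\Omega(\eps)|)\qquad(\eps\downarrow0).
\]
The $j$th derivative of the error term is $o(\eps^{-j}|\Omega(\eps)|)$. In particular, $P|_{(-\infty,1]}$ is $C^N$ but not $C^{N+1}$.
\end{theorem}

For a Gerber--Katok model with at most $p$ prongs at each singularity, and $p$ prongs at some singularity, $\gamma=p/(p-2)$. As $t\uparrow1$ we obtain $P'(t)\to-h$ and
\[
\begin{array}{ll}
p=3:& P'''(t)\sim3Kh^3\,|\log(1-t)|,\\[3pt]
p=4:& P''(t)\sim2Kh^2\,|\log(1-t)|,\\[3pt]
p\ge5:& P''(t)\sim K\gamma\,\Gamma(2-\gamma)\,h^\gamma\,(1-t)^{-(p-4)/(p-2)}.
\end{array}
\]

\begin{theorem}\label{thmC}
The measure $m$ is Bernoulli, and for all H\"older functions $v,w$ with $\int v\,dm=\int w\,dm=0$,
\[
\int v\,(w\circ g^n)\,dm=\frac{n^{1-\gamma}}{\gamma-1}\Big(\sum_{x\in S_*}K_x\,v(x)\,w(f^nx)+o(1)\Big).
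\]
If $\gamma>2$, then $m$ satisfies the Central Limit Theorem.
\end{theorem}

\begin{remark}
For Gerber--Katok models the rate in Theorem \ref{thmC} is $n^{-2/(p-2)}$. In particular, exponential decay of correlations holds exactly for $t<1$. If $\gamma\le2$ and $S$ consists of fixed points, the variance of the Birkhoff sums of $v$ grows faster than linearly unless $v-\int v\,dm$ vanishes on $S_*$. We do not study limit laws for $m$ when $\gamma\le 2$.
\end{remark}

\begin{remark}
The Katok map of \cite{PSZ,W} is obtained from the case $M=\mathbb T^2$, $S=\{0\}$ by a radial change of coordinates that is a power near $0$ and smooth elsewhere. This change preserves the H\"older functions and the Lyapunov exponents. So the three theorems hold for the Katok map, with $\gamma=1/\alpha$, for every $\alpha\in(0,1)$.
\end{remark}

\section{Dynamics near singularities}

Fix $x\in S$ and drop it from the notation $\alpha_x,c_x,\kappa_x$. We work in a quadrant, with $\Psi(u)=cu^\alpha$ for all $u$. The function $I=s_1s_2$ is a first integral of \eqref{field}. Put
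\[
\vt_-(s)=\frac1{c\ell}\int_1^\infty\frac{dy}{y\,(s_2^2y^2+s_1^2y^{-2})^\alpha},\qquad \vt_+(s_1,s_2)=\vt_-(s_2,s_1).
\]
These functions are smooth on $\{s_2>0\}$ and $\{s_1>0\}$ respectively. They are the time elapsed since the trajectory came from infinity and the time remaining until it escapes to infinity. Indeed,
\[
\vt_-=\frac1{c\ell}\int_{s_2}^\infty \frac{dy}{y\,(y^2+I^2y^{-2})^{\alpha}},
\]
so $d\vt_-(V)=1$, and likewise $d\vt_+(V)=-1$. The sum $\vt_-+\vt_+$ is the same integral taken over $(0,\infty)$. Substituting $y=\sqrt I\,e^{u}$ and using $\int_{\mathbb R}(2\cosh2u)^{-\alpha}du=\frac14B(\frac\alpha2,\frac\alpha2)$, we get
\begin{equation}\label{sum}
\vt_-+\vt_+=\kappa I^{-\alpha}.
\end{equation}
We also have $\vt_-\le Cs_2^{-2\alpha}$ and $\vt_+\le Cs_1^{-2\alpha}$. Hence a point is near the vertex whenever both $\vt_-$ and $\vt_+$ are large.

\begin{lemma}\label{area}
For $a,b\ge0$ with $a+b>0$,
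\[
\omega\{\vt_-\ge a,\ \vt_+\ge b\}=\frac{\ell\kappa^{\gamma_x}}{\gamma_x-1}(a+b)^{1-\gamma_x}.
\]
\end{lemma}

\begin{proof}
The contraction of $ds_1\wedge ds_2/\Psi$ with $V$ is $\ell\,dI$, so $\omega=\ell\,d\vt_-\,dI$. By \eqref{sum}, the area is
\[
\ell\int_0^\infty(\kappa I^{-\alpha}-a-b)_+\,dI=\ell\int_{a+b}^\infty(\kappa/y)^{\gamma_x}\,dy.\qedhere
\]
\end{proof}

Fix $0<r_*<r^*$. A \emph{passage of length $n$} is a pair $z$, $z'=G^nz$ in the quadrant with $r_*\le|z|,|z'|\le r^*$. Since $|s|$ has no interior maximum along a trajectory, the trajectory between $z$ and $z'$ stays in $\{|s|\le r^*\}$. For $|\eta|\le1$, define $J$ and $\eta'$ by $DG^n_z(1,\eta)=e^{J}(1,\eta')$.

\begin{lemma}\label{passage}
For all sufficiently large $n$, we have $J=(1+\gamma_x)\log n+O(1)$. For two passages of the same length $n$,
\begin{equation}\label{lip}
|J-\tilde J|+|\eta'-\tilde\eta'|\le C\big(|z-\tilde z|+|z'-\tilde z'|+|\eta-\tilde\eta|\big).
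\end{equation}
The constants are independent of $n$.
\end{lemma}

\begin{proof}
Let $L=\ell\int_0^n\Psi\,dt$. The passage multiplies $s_1$ by $e^L$ and $s_2$ by $e^{-L}$. Along it $|s|\ge e^{-L}r_*$, so $L\ge\ell nc(e^{-L}r_*)^{2\alpha}$. Thus $L\to\infty$ uniformly as $n\to\infty$. For large $n$, the point $z$ therefore lies in the compact set
\[
\{|s|\le r^*,\ s_2\ge r_*/2,\ 0\le s_1\le r_*/4\},
\]
the point $z'$ lies in its mirror image, and $I>0$. By \eqref{sum},
\begin{equation}\label{exact}
I(z')=I(z),\qquad \kappa I^{-\alpha}=n+\vt_-(z)+\vt_+(z').
\end{equation}
In particular $\kappa I^{-\alpha}=n+O(1)$. For two passages of the same length,
\[
|\log I-\log\tilde I|\le C|\kappa I^{-\alpha}-\kappa\tilde I^{-\alpha}|\le C(|z-\tilde z|+|z'-\tilde z'|).
\]

The functions $I,\vt_+$ are local coordinates on $\{s_1>0\}$. Let $W$ be the smooth field there with $dI(W)=1$ and $d\vt_+(W)=0$. Differentiating \eqref{exact} in the direction $\xi=(1,\eta)$ gives
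\[
DG^n_z\xi=I^{-1-\alpha}\Big[\alpha\kappa\,dI_z(\xi)\,V(z')+I^{1+\alpha}\big(d\vt_-(\xi)\,V(z')+dI_z(\xi)\,W(z')\big)\Big].
\]
The bracket is a bounded Lipschitz function of $(z,z',\eta)$ that does not involve $n$. Its first component is bounded away from zero for large $n$, because $dI_z(\xi)=s_2+\eta s_1\ge r_*/4$, the first component of $V(z')$ is bounded below, and $I\to0$. Both claims follow.
\end{proof}

\section{Thermodynamics of countable Markov shifts}

Let $F$ be a one-sided Markov shift on a countable alphabet. Assume that it is \emph{finitely primitive}: there is a finite set of words, all of the same length, such that any two letters can be joined by one of them. Fix $\theta\in(0,1)$, and give two sequences that first differ at index $k$ the distance $\theta^k$. Let $\Bs$ be the space of bounded Lipschitz functions. For a letter $e$, let $\|u\|_e$ be the sum of the supremum of $|u|$ and the Lipschitz constant of $u$ on the cylinder $[e]$. A function is \emph{locally Lipschitz} if its Lipschitz constants on the sets $[e]$ are uniformly bounded.

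\begin{proposition}[see \cite{MU}, Chapter 2, and \cite{Sa2}]\label{gibbs}
Let $\psi$ be locally Lipschitz, with $\sum_e\sup_{[e]}e^\psi<\infty$.
\begin{enumerate}
\item The pressure $\Ps(\psi)$ is the supremum of $h_\nu(F)+\int\psi\,d\nu$ over the invariant measures with $\int\psi\,d\nu>-\infty$. The supremum is unchanged if only ergodic measures carried by finite subalphabets are used.
\item The transfer operator of $\psi$ on $\Bs$ has the simple eigenvalue $e^{\Ps(\psi)}$, with an eigenfunction bounded away from zero. The rest of its spectrum lies in a smaller disc.
\item There is an ergodic invariant Gibbs measure $\hat\mu$. It has full support and satisfies $\hat\mu[e]\asymp\sup_{[e]}e^\psi$. If $\int\psi\,d\hat\mu>-\infty$, then $\hat\mu$ is the only measure attaining the supremum in (1).
\end{enumerate}
\end{proposition}

Let $Lu(y)=\sum_ee^{\tilde\psi(ey)}u(ey)$ be the normalized transfer operator. Here $\tilde\psi$ is locally Lipschitz, $L1=1$, and $L$ is the adjoint of composition with $F$ in $L^2(\hat\mu)$. From this formula,
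\begin{equation}\label{opnorm}
\|L(u\,\cdot)\|_{\Bs\to\Bs}\le C\sum_e\hat\mu[e]\,\|u\|_e .
\end{equation}

\begin{proposition}[Gou\"ezel \cite{Go}]\label{renewal}
Let $\mathsf R(z)=\sum_{n\ge1}z^n\mathsf R_n$, where the $\mathsf R_n$ are operators on a Banach space with $\sum_{j>n}\|\mathsf R_j\|=O(n^{-\gamma})$ and $\gamma>1$. Suppose that $1$ is a simple isolated eigenvalue of $\mathsf R(1)$ with projection $\mathsf P$, that $\mathsf P\mathsf R'(1)\mathsf P=\bar\tau\mathsf P$ with $\bar\tau\ne0$, and that $\mathrm{Id}-\mathsf R(z)$ is invertible for $|z|\le1$, $z\ne1$. Then the Taylor coefficients of $(\mathrm{Id}-\mathsf R(z))^{-1}$ satisfy
\[
\mathsf T_n=\frac{\mathsf P}{\bar\tau}+\frac1{\bar\tau^2}\sum_{j>n}\sum_{i>j}\mathsf P\mathsf R_i\mathsf P+O(n^{-\gamma'}\log n),\qquad \gamma':=\min(\gamma,2\gamma-2).
\]
\end{proposition}

Note that $\gamma'>\gamma-1$.

For a stationary finite-state process $(y_i)$ with law $\mu$, let $\beta(n)$ be the supremum of $\sum_{A,B}|\mu(A\cap B)-\mu(A)\mu(B)|$, where $A$ and $B$ run over finite partitions measurable with respect to $(y_i)_{i\le0}$ and $(y_i)_{i\ge n}$ respectively.

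\begin{proposition}\label{prob}
If $\beta(n)\to0$, then the process and all its factors are Bernoulli \cite{Or}. Suppose that $\sum\beta(n)<\infty$, and let $v$ be a bounded function of the process with
\[
\sum_n\|v-\mathbb E(v\mid y_{-n},\dots,y_n)\|_1<\infty .
\]
Then $v$ satisfies the Central Limit Theorem \cite[\S18.6]{IL}.
\end{proposition}

\section{Inducing over pseudo-Anosov diffeomorphisms}

By Lemma \ref{expansive} and Proposition \ref{Markov}, $g$ has a Markov partition of small diameter. Cut each rectangle that contains a point of $S$ along its stable and unstable fibers through that point. Since $S$ is invariant, the partition remains Markov. The local stable and unstable sets of $g$ at a point of $S$ are the unions of its prongs, by \eqref{field}. So the boundary of the partition now contains an initial segment of every prong.

Replace the partition by its refinement under $g^i$, $|i|\le i_0$, with $i_0$ large. We obtain rectangles $R_a$, $a\in A$, a mixing subshift $(\Sigma,\sigma)$, and a coding map $\pi:\Sigma\to M$, with the following properties.
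\begin{enumerate}
\item[(R1)] A rectangle that meets some $D_x(\lambda\rho_x)$ lies in one quadrant. Any two points of a rectangle form a flat pair. We fix flat coordinates on each rectangle, using the quadrant coordinates near $S$.
\item[(R2)] In each quadrant exactly one rectangle contains the vertex, and it is a neighborhood of the vertex in that quadrant. Let $A_0$ be the set of these symbols, which $f$ permutes. The only transitions within $A_0$ are $a\to fa$. These rectangles, their predecessors and their successors lie in discs on which $\Psi_x(u)=c_xu^{\alpha_x}$.
\item[(R3)] There are two admissible cycles in $A\setminus A_0$ of coprime lengths.
\end{enumerate}
For (R1), note that the refined boundary contains the whole of each prong within a neighborhood of the disc, and that interiors of rectangles are connected. For (R3), take two periodic sequences of coprime periods outside $\pi^{-1}S$ before refining. They avoid $A_0$ once $i_0$ is large.

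Let $Y=\{y\in\Sigma:y_0\notin A_0\}$. A time $i$ with $\sigma^iy\in Y$ is a \emph{visit}. Let $\hat\Sigma\subset Y$ consist of the points with infinitely many positive and negative visits. Let $\tau$ be the first return time, $F=\sigma^\tau$, and $\tau_k=\sum_{j<k}\tau\circ F^j$.

We regard the return words $y_0\cdots y_{\tau-1}$ as letters, which makes $(\hat\Sigma,F)$ a two-sided countable Markov shift. By (R2), a letter is determined by its length and its first two symbols. So \emph{the number of letters of each length is bounded}. Whether one letter may follow another depends only on the two adjacent symbols. Together with (R3) and the irreducibility of $\Sigma$, this shows that the shift is finitely primitive.

\begin{lemma}\label{close}
There is $\theta_0<1$ with the following property. If $y,\tilde y\in\Sigma$ agree on an interval containing $k\ge1$ negative and $k$ positive visits, then $|\pi y-\pi\tilde y|\le C\theta_0^k$.
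\end{lemma}

\begin{proof}
On this interval, $Q_i=Q(\pi\sigma^iy-\pi\sigma^i\tilde y)$ is bounded. By Lemma \ref{pairs} it is nondecreasing, and $Q_{i+1}-Q_i\ge c|Q_i|$ at each visit, with $0<c<1$. Following the positive visits gives $Q_1\le C(1+c)^{-k}$. Following the negative visits gives $Q_0\ge-C(1-c)^k$. Finally $c'|\pi y-\pi\tilde y|^4\le Q_1-Q_0$.
\end{proof}

\begin{lemma}\label{potential}
For some $\theta<1$ there is a locally Lipschitz function $\Phi$, depending only on the letters of nonnegative index, that differs from $-\sum_{i<\tau}\varphi_1\circ\pi\circ\sigma^i$ by the $F$-coboundary of a bounded function. It satisfies
\[
(1+\gamma)\log\tau-C\le\Phi\le C\log\tau+C,
\]
and $\int\Phi\,d\hat\nu>0$ for every $F$-invariant probability measure $\hat\nu$.
\end{lemma}

\begin{proof}
For $y\in\hat\Sigma$ and $|\eta|\le1$, write $Dg^\tau_{\pi y}(1,\eta)=\pm e^{J}(1,\eta')$. Estimate \eqref{lip} holds, with $z=\pi y$ and $z'=\pi Fy$, for any two points that have the same return word and the same next symbol. For long words this is Lemma \ref{passage}. For the finitely many remaining words it follows from the smoothness of $g$ off $S$.

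The first and last steps of a return take place in a fixed compact subset of $M\setminus S$. By Lemma \ref{cones}, there are $\eta_0,\theta_1<1$ such that $|\eta'|\le\eta_0$ and the map $\eta\mapsto\eta'$ contracts $d_h$ by the factor $\theta_1$.

Let $\eta(y)\in[-\eta_0,\eta_0]$ be the slope of $E^u(\pi y)$, and let $\Phi_0(y)$ be the value of $J$ at $\eta(y)$. On $\pi Y$ the Riemannian length of $\xi\in E^u$ is comparable to $|\xi_1|$. So $\Phi_0$ is cohomologous to $-\sum_{i<\tau}\varphi_1\circ\pi\circ\sigma^i$ by a bounded function. By Lemma \ref{passage}, $\Phi_0$ obeys the stated bounds, and its oscillation on each letter is uniformly bounded. On $E^u$ over $\pi\hat\Sigma$ we have $Q/\Psi\asymp\xi_1^2$, so Lemma \ref{cones} gives $\sum_{j<n}\Phi_0\circ F^j\ge cn-C$. This proves positivity of the integrals.

Now suppose $y,\tilde y$ have the same letters at the indices $|i|\le k$, with $k$ large. Lemma \ref{close} gives $|\pi F^iy-\pi F^i\tilde y|\le C\theta_0^{k/2}$ for $|i|\le k/2$. Put $\Delta_i=d_h(\eta(F^iy),\eta(F^i\tilde y))$. These numbers are bounded, and \eqref{lip} gives
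\[
\Delta_{i+1}\le\theta_1\Delta_i+C\theta_0^{k/2}\qquad(-k/2\le i<0).
\]
So $\Delta_0$ is exponentially small in $k$. By \eqref{lip} again, so is $|\Phi_0(y)-\Phi_0(\tilde y)|$.

We finish with Sinai's reduction to a one-sided function. Let $y^*$ have the same letters as $y$ at nonnegative indices, and a past that depends only on the letter at index $0$. The function $u(y)=\sum_{j\ge0}(\Phi_0(F^jy)-\Phi_0(F^jy^*))$ is bounded, with exponentially decreasing variations. Take $\Phi=\Phi_0+u\circ F-u$.
\end{proof}

Since $m$ is nonatomic, it lifts uniquely to $\Sigma$, and we use the same letter for the lift. For $a\in A_0$ let
\[
U_n(a)=\{y:y_0=a,\ y_1,\dots,y_n\in A_0\}.
\]

\begin{lemma}\label{tail}
If $R_a$ has vertex $x$, then
\[
m(U_n(a))\sim\frac{K_x}{2p(x)}\,\frac{n^{1-\gamma_x}}{\gamma_x-1}.
\]
Outside a subset of $U_n(a)$ of relative measure $o(1)$, the points $\pi y$ and $\pi\sigma^ny$ are within $o(1)$ of $x$ and $f^nx$. Moreover $m(Y\cap\{\tau>n\})\sim Kn^{-\gamma}$.
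\end{lemma}

\begin{proof}
For large $n$, up to null sets,
\[
\{\vt_-\ge\sqrt n,\ \vt_+\ge n+\sqrt n\}\subset\pi U_n(a)\subset\{\vt_+\ge n\}.
\]
Indeed, points of the first set have $\vt_\pm\ge\sqrt n$ at all times in $[0,n]$, so they stay within $o(1)$ of the vertices. Lemma \ref{area} gives the first two claims. Decomposing according to the last negative visit, we get
\[
\sum_{j>n}m(Y\cap\{\tau>j\})=\sum_{a\in A_0}m(U_n(a))\sim\frac{K}{\gamma-1}\,n^{1-\gamma}.
\]
The terms on the left are monotone in $j$, so the monotone density theorem gives the last claim.
\end{proof}

\section{Proof of Theorem \ref{thmA}}

\subsection*{Equilibrium measures}
Let $\nu$ be ergodic with $\nu(S)=0$. It has an ergodic lift to $\Sigma$, of the same entropy. Let $\hat\nu$ be the normalized restriction of this lift to $Y$. The formulas of Kac and Abramov give
\begin{equation}\label{abramov}
h_{\hat\nu}(F)-\int(t\Phi+q\tau)\,d\hat\nu=\Big(h_\nu(g)+\int\varphi_t\,d\nu-q\Big)\int\tau\,d\hat\nu .
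\end{equation}
Conversely, each ergodic $F$-invariant measure with $\int\tau<\infty$ arises in this way from a unique $\nu$. We identify invariant measures of the one-sided and two-sided shifts.

By Lemma \ref{potential}, the exponent $\chi(\nu)=-\int\varphi_1\,d\nu$ along $E^u$ is positive. The other exponent is $-\chi(\nu)$, since $\omega$ is invariant and is comparable to Riemannian area on $\pi Y$. Ruelle's inequality gives $h_\nu(g)\le\chi(\nu)$. Measures on $S$ have $h_\nu(g)+\int\varphi_t\,d\nu=0$ for all $t$. This proves (3) and shows that $P(1)=0$.

Since $m$ is absolutely continuous, Pesin's formula \cite{Ma} gives $h=-\int\varphi_1\,dm>0$. So $m$ is an equilibrium measure for $\varphi_1$, and
\[
P(t)\ge(1-t)h>0\qquad\text{for }t<1.
\]

Fix $t\le1$ and put $\psi_t=-t\Phi-P(t)\tau$. There are boundedly many letters of each length. So Lemma \ref{potential} shows that $\psi_t$ satisfies the hypotheses of Proposition \ref{gibbs}, and that its Gibbs measure $\hat\mu_t$ has $\int\psi_t\,d\hat\mu_t>-\infty$. For $t<1$ this uses only $P(t)>0$, and it also shows that $\hat\mu_t(\tau=n)$ decays exponentially. Applying \eqref{abramov} to measures on finite subalphabets gives $\Ps(\psi_t)\le0$.

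There is an ergodic equilibrium measure $\nu$ for $\varphi_t$ with $\nu(S)=0$. For $t=1$, almost every ergodic component of $m$ is one. For $t<1$, ergodic equilibrium measures exist by expansivity, and none is carried by $S$ because $P(t)>0$. For any such $\nu$, the left side of \eqref{abramov} vanishes when $q=P(t)$. Therefore
\begin{equation}\label{bowen}
\Ps(-t\Phi-P(t)\tau)=0\quad\text{and}\quad\hat\nu=\hat\mu_t .
\end{equation}
This determines $\nu$. Uniqueness for $t<1$ follows. It also follows that $m$ is ergodic, and we obtain the list of measures in (2). We put $\mu_1=m$.

\subsection*{Analyticity}
The transfer operator of $-t\Phi-q\tau$ is a sum over letters of entire functions of $(t,q)$. The term of a letter of length $n$ has norm $O(n^Ce^{-n\re q})$, locally uniformly in $(t,q)$. So the operator is holomorphic on $\{\re q>0\}$. By Proposition \ref{gibbs}(2), the function $\Ps(-t\Phi-q\tau)$ is real analytic for $q>0$. Its $q$-derivative is at most $-1$, since $\tau\ge1$. By \eqref{bowen} and the implicit function theorem, $P$ is real analytic on $(-\infty,1)$.

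We now borrow two facts from Theorem \ref{thmB}, whose proof uses only what has been established so far. First, $P$ is not affine on $(-\infty,1)$. Being convex and analytic, it is strictly convex. Second, $\int\varphi_1\,d\mu_t=P'(t)\to-h$ as $t\uparrow1$. By upper semicontinuity of entropy, a limit point of $\mu_t$ is an equilibrium measure for $\varphi_1$. It is thus a convex combination of $m$ and a measure on $S$, and it gives $\varphi_1$ the integral $-h$. So it equals $m$.

\subsection*{A renewal estimate}
Fix $t\le1$. Let $\mu$ be the lift of $\mu_t$ to $\Sigma$, let $\hat\mu=\hat\mu_t$, and let $\bar\tau=\int\tau\,d\hat\mu=1/\mu(Y)$. Let $\Fs^-$ and $\Fs^+$ be the $\sigma$-algebras generated by $(y_i)_{i\le0}$ and $(y_i)_{i\ge0}$.

\begin{lemma}\label{indep}
Let $u,u'\in L^1(\mu)$ vanish off $Y$ and be measurable with respect to $\Fs^-$ and $\Fs^+$ respectively. For $n\ge0$,
\[
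\Big|\int u\,(u'\circ\sigma^n)\,d\mu-(1+c_n)\int u\,d\mu\int u'\,d\mu\Big|\le\delta_n\|u\|_1\|u'\|_1 .
\]
If $t<1$, then $c_n=0$ and $\delta_n$ decays exponentially. If $t=1$, then $c_n=\sum_{j>n}\mu(Y\cap\{\tau>j\})$ and $\delta_n=O(n^{-\gamma'}\log n)$.
\end{lemma}

\begin{proof}
Put $u^+=\mathbb E(u\mid\Fs^+)$. We claim that $\|u^+\|_\Bs\le C\|u\|_1$. Suppose first that $u$ is the indicator of the set on which $y_0=b$ and the preceding letters are $e_{-k},\dots,e_{-1}$. Then $u^+$ vanishes off $\{y_0=b\}$, and on that set
\[
\log u^+(y)=\sum_{j=1}^k\tilde\psi(e_{-j}\cdots e_{-1}y).
\]
The Lipschitz constant of this sum is bounded independently of $k$ and of the letters. There are finitely many sets $\{y_0=b\}$, each of positive measure, so the claim holds for this $u$. It extends to general $u$ by linearity and approximation in $L^1$.

Let $\mathsf R_n=L(1_{\{\tau=n\}}\,\cdot)$, so that $\mathsf R(z)=L(z^\tau\cdot)$ and $\mathsf Pu=\int u\,d\hat\mu$. By \eqref{opnorm}, $\|\mathsf R_n\|\le C\hat\mu(\tau=n)$. Summing over the number of returns up to time $n$ gives
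\[
\int u\,(u'\circ\sigma^n)\,d\mu=\mu(Y)\int(\mathsf T_nu^+)\,u'\,d\hat\mu .
\]
For $|z|\le1$, the usual Doeblin--Fortet inequality shows that $\mathsf R(z)$ has spectral radius at most $|z|$ and essential spectral radius less than $1$ (see \cite{AD}). Suppose $|z|=1$ and $\mathsf R(z)v=v\ne0$. Equality in the Cauchy--Schwarz inequality gives $v\circ F=z^\tau v$. This holds everywhere by continuity, and $|v|$ is constant by ergodicity. The two cycles in (R3) then force $z=1$.

For $t=1$, apply Proposition \ref{renewal} and Lemma \ref{tail}. For $t<1$, $\mathsf R(z)$ is holomorphic in a disc of radius greater than $1$. In a possibly smaller such disc, the only singularity of $(\mathrm{Id}-\mathsf R(z))^{-1}$ is the pole $\mathsf P/(\bar\tau(1-z))$. So $\mathsf T_n-\mathsf P/\bar\tau$ decays exponentially.
\end{proof}

For $k\ge1$, let $n^+$ be the time of the $k$th visit in $[0,\infty)$. Let $-n^-$ be the time of the $k$th visit in $(-\infty,0]$, counted backwards. If $n^+=i$, then $i$ is a visit and the $k$th visit before it is negative. Arguing similarly for $n^-$ and using invariance, we get
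\begin{equation}\label{bi}
\mu(n^\pm=i)\le b_i:=\mu(Y\cap\{\tau_k>i\}).
\end{equation}
Suppose that $v_k$ depends only on $(y_i)_{i\le n^+}$ and $w_k$ only on $(y_i)_{i\ge-n^-}$. Put
\[
u_i=(v_k1_{\{n^+=i\}})\circ\sigma^{-i},\qquad u'_j=(w_k1_{\{n^-=j\}})\circ\sigma^{j}.
\]
Lemma \ref{indep} applies to these functions. On the set $E_n=\{n^++n^-\circ\sigma^n\le n\}$ we have
\begin{equation}\label{decomp}
\int_{E_n}v_k\,(w_k\circ\sigma^n)\,d\mu=\sum_{i+j\le n}\int u_i\,(u'_j\circ\sigma^{n-i-j})\,d\mu .
\end{equation}

Take $k=1$, and let $v_k$ and $w_k$ be indicators of sets in $\Fs^-$ and $\Fs^+$. Applying Lemma \ref{indep} to the terms with $i,j\le n/4$ and summing over two partitions, we find
\[
\beta(n)\le2\mu(n^+>n/4)+2\mu(n^->n/4)+\sup_{l\ge n/2}(c_l+\delta_l).
\]
So $\beta(n)$ decays exponentially if $t<1$, and $\beta(n)=O(n^{1-\gamma})$ if $t=1$. By Proposition \ref{prob}, $\mu_t$ is Bernoulli for every $t\le1$.

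Now let $v,w$ be H\"older functions of mean zero, lifted to $\Sigma$. Define $v_k$ by replacing the symbols after time $n^+$ with a fixed continuation of $y_{n^+}$, evaluating $v$, and subtracting the mean. Define $w_k$ symmetrically. By Lemma \ref{close}, for some $\theta_2<1$ depending on the H\"older exponent,
\begin{equation}\label{approx}
|v-v_k|+|w-w_k|\le C\theta_2^k .
\end{equation}
Put $a_i=\int u_i\,d\mu$ and $a'_j=\int u'_j\,d\mu$. Then
\begin{equation}\label{zero}
\sum_ia_i=\sum_ja'_j=0,\qquad \|u_i\|_1+\|u'_i\|_1\le Cb_i .
\end{equation}
Lemma \ref{close} also gives
\begin{equation}\label{ned}
\|v-\mathbb E(v\mid y_{-n},\dots,y_n)\|_1\le C\theta_2^k+C\sum_{i>n}b_i .
\end{equation}

\subsection*{Exponential mixing and the Central Limit Theorem}
Let $t<1$. For small $\delta>0$ we have $\int e^{\delta\tau_k}d\hat\mu=\int\mathsf R(e^\delta)^k1\,d\hat\mu\le C^k$, so $b_i\le C^ke^{-\delta i}$. Take $k=\lceil\eps n\rceil$, with $\eps$ so small that $\sum_{i>n/4}b_i$ is exponentially small in $n$.

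Then $\mu(E_n^c)$ is exponentially small, and so is the contribution to \eqref{decomp} of the terms with $i>n/4$ or $j>n/4$. By Lemma \ref{indep}, the remaining terms add up to
\[
\Big(\sum_{i\le n/4}a_i\Big)\Big(\sum_{j\le n/4}a'_j\Big)+O(e^{-cn}).
\]
By \eqref{zero}, this is exponentially small too. Together with \eqref{approx}, this proves exponential decay of correlations. The same choice of $k$ makes \eqref{ned} exponentially small, so Proposition \ref{prob} gives the Central Limit Theorem. \qed

\section{Proof of Theorem \ref{thmB}}

Let $\hat m=\hat\mu_1$, let $L$ be its normalized transfer operator, and let $\bar\tau=1/m(Y)$. Then $\int\Phi\,d\hat m=h\bar\tau$, and Lemma \ref{tail} gives
\begin{equation}\label{hattail}
\hat m(\tau>y)\sim\bar\tau Ky^{-\gamma}.
\end{equation}
An operator $\mathsf A$ close to $L$ has a simple leading eigenvalue $\Lambda(\mathsf A)$. This eigenvalue is holomorphic in $\mathsf A$, and its derivative at $L$ is $\mathsf B\mapsto\int\mathsf B1\,d\hat m$.

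Put $Z=\eps\Phi-q\tau$ and $L_{\eps,q}=L(e^Z\cdot)$. We let $\eps,q$ be small complex numbers with
\begin{equation}\label{region}
\re q\ge|q|/2,\qquad|\eps|\le2|q|/h .
\end{equation}
Since $|\Phi|\le C\log(e\tau)$, we have $|Z|\le C|q|\tau$, and $\re(u\eps\Phi-q\tau)\le C$ for $0\le u\le1$.

Let $r_j(Z)=e^Z-\sum_{i\le j}Z^i/i!$. Then $r_j'=r_{j-1}$, and $|r_j(Z)|\le C\min(|Z|^j,|Z|^{j+1})$ when $\re Z\le C$. Write
\[
L_{\eps,q}=\mathsf A+\mathsf B,\qquad \mathsf A=L\Big(\sum_{i\le N}\frac{Z^i}{i!}\,\cdot\Big),\qquad\mathsf B=L(r_N(Z)\,\cdot).
\]
Because $N<\gamma$, estimates \eqref{opnorm} and \eqref{hattail} show that $\mathsf A$ is a polynomial in $(\eps,q)$ with bounded operator coefficients. So $\Lambda_0(\eps,q)=\Lambda(\mathsf A)$ is holomorphic in a full neighborhood of $(0,0)$, and
\[
\Lambda_0(\eps,q)=1+\bar\tau(h\eps-q)+O(|\eps|^2+|q|^2).
\]
On each letter $Z$ has Lipschitz constant $O(|q|)$. Hence
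\[
\|\mathsf B\|\le C\int\min\big((|q|\tau)^N,(|q|\tau)^{N+1}\big)\,d\hat m\le C|\Omega(q)|.
\]
It follows that
\begin{equation}\label{eig}
\Lambda(L_{\eps,q})=\Lambda_0(\eps,q)+\int r_N(Z)\,d\hat m+O(|q\,\Omega(q)|).
\end{equation}

We evaluate the integral. Replacing $Z$ by $-q\tau$ changes it by at most
\[
C|q|^{N+1}\int\tau^N\log(e\tau)\,d\hat m=O(|q|^{N+1})=o(|\Omega(q)|).
\]
Integration by parts gives
\[
\int r_N(-q\tau)\,d\hat m=-q\int_0^\infty r_{N-1}(-qy)\,\hat m(\tau>y)\,dy .
\]
We claim that this equals $\bar\tau K\,\Omega(q)(1+o(1))$, uniformly in \eqref{region}.

If $\gamma\notin\mathbb N$, the claim follows from \eqref{hattail} and the classical identity
\[
\int_0^\infty r_{N-1}(-qy)\,y^{-\gamma}\,dy=\Gamma(1-\gamma)\,q^{\gamma-1}\qquad(\re q>0,\ N<\gamma<N+1),
\]
since a bounded range of $y$ contributes only $O(|q|^{N+1})$. If $\gamma=N+1$, the range $y>1/|q|$ contributes $O(|q|^{N+1})$. On the range $y\le1/|q|$ we have $r_{N-1}(-qy)=(-qy)^N/N!+O(|qy|^{N+1})$, and \eqref{hattail} produces the logarithm. This proves the claim, and \eqref{eig} becomes
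\begin{equation}\label{eig2}
\Lambda(L_{\eps,q})=\Lambda_0(\eps,q)+\bar\tau K\,\Omega(q)(1+o(1)).
\end{equation}

Let $\eps\ne0$ be small with $|\arg\eps|\le\pi/6$. The disc $|q-h\eps|\le h|\eps|/4$ lies in the region \eqref{region}. On this disc $\Lambda(L_{\eps,q})$ is holomorphic and equals $1+\bar\tau(h\eps-q)+o(|\eps|)$. By Rouch\'e's theorem, the equation $\Lambda(L_{\eps,q})=1$ has a unique solution $q(\eps)$ in the disc. This solution is holomorphic in $\eps$, and $q(\eps)\sim h\eps$.

For real $\eps$ the solution is real, by symmetry. For real parameters, $\log\Lambda(L_{\eps,q})=\Ps(-(1-\eps)\Phi-q\tau)$, which is strictly decreasing in $q$. So \eqref{bowen} gives $q(\eps)=P(1-\eps)$.

Let $q_0(\eps)=h\eps+O(\eps^2)$ be the solution of $\Lambda_0=1$, which is holomorphic near $0$. Then \eqref{eig2} gives
\[
q(\eps)-q_0(\eps)=K\,\Omega(h\eps)(1+o(1))
\]
uniformly in the sector. Take $\Pi$ to be the Taylor polynomial of $q_0$ of degree $N$. Then $q_0-\Pi=O(|\eps|^{N+1})=o(|\Omega(\eps)|)$, which proves the expansion. The bounds on derivatives follow from Cauchy's estimates on the discs of radius $\eps/4$ about real $\eps$. \qed

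\section{Proof of Theorem \ref{thmC}}

The Bernoulli property was proved in Section 8. We use the notation of that section with $t=1$. Take $k=\lceil D\log n\rceil$, with $D$ so large that $\theta_2^k\le n^{-\gamma}$. We write $\lesssim$ for inequalities that hold up to a constant times a power of $\log n$. By Lemma \ref{tail},
\[
b_i\le k\,m(Y\cap\{\tau>i/k\})\lesssim(1+i)^{-\gamma}.
\]
So \eqref{ned} is $\lesssim n^{1-\gamma}$. If $\gamma>2$, then both \eqref{ned} and $\beta(n)$ are summable, and Proposition \ref{prob} gives the Central Limit Theorem.

By \eqref{approx}, it remains to estimate $\int v_k\,(w_k\circ\sigma^n)\,dm$. We split $\Sigma$ into three sets. We will use repeatedly that the convolution of $(1+i)^{-\gamma}$ with $(1+i)^{-\gamma'}$ is $\lesssim n^{-\gamma'}$ at $n$.

\smallskip
\emph{The set $E_n$.} By \eqref{decomp}, \eqref{zero} and Lemma \ref{indep}, the integral over $E_n$ is
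\[
\sum_{i+j\le n}(1+c_{n-i-j})\,a_ia'_j+O\Big(\sum_{i+j\le n}b_ib_j\delta_{n-i-j}\Big).
\]
The error term is $\lesssim n^{-\gamma'}$. By \eqref{zero}, the partial sums of $(a_i)$ and of $(a'_j)$ up to index $l$ are $\lesssim(1+l)^{1-\gamma}$. Put $D_l=\sum_{i+j\le l}a_ia'_j$ for $l\le n$. Splitting this sum into the ranges $\{i,j\le l/2\}$, $\{i>l/2\}$ and $\{j>l/2\}$ gives
\[
|D_l|\lesssim(1+l)^{2-2\gamma}+(1+l)^{-\gamma}\sum_{r\le l}(1+r)^{1-\gamma}\lesssim(1+l)^{-\gamma'}.
\]
Summation by parts turns the main term into
\[
(1+c_0)D_n+\sum_{l<n}D_l\,(c_{n-l}-c_{n-l-1}).
\]
Since $|c_r-c_{r-1}|\le Cr^{-\gamma}$, this is $\lesssim n^{-\gamma'}$.

\smallskip
\emph{Points outside $E_n$ with a visit in $[0,n]$.} These points have fewer than $2k$ visits in $[0,n]$. Decompose according to the first such visit $i$, and apply Lemma \ref{indep} with time gap $0$. The measure of this set is at most
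\[
C\sum_{i\le n}m(Y\cap\{\tau>i\})\;m(Y\cap\{\tau_{2k}>n-i\})\lesssim n^{-\gamma}.
\]

\smallskip
\emph{Points with no visit in $[0,n]$.} This set is the disjoint union of the sets $U_n(a)$, $a\in A_0$, and there are $2p(x)$ symbols with vertex $x$. By Lemma \ref{tail}, \eqref{approx} and the continuity of $v$ and $w$, the integral over this set is
\[
\frac{n^{1-\gamma}}{\gamma-1}\Big(\sum_{x\in S_*}K_x\,v(x)\,w(f^nx)+o(1)\Big).
\]

Since $\gamma\ge\gamma'>\gamma-1$, the first two sets contribute $o(n^{1-\gamma})$. This completes the proof. \qed

\begin{thebibliography}{99}
\bibitem{AD} J. Aaronson and M. Denker, Local limit theorems for partial sums of stationary sequences generated by Gibbs--Markov maps, \emph{Stoch. Dyn.} 1 (2001).
\bibitem{BMT} H. Bruin, I. Melbourne and D. Terhesiu, Sharp polynomial bounds on decay of correlations for multidimensional nonuniformly hyperbolic systems and billiards, arXiv:1811.07775.
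\bibitem{BT} H. Bruin and D. Terhesiu, Regular variation and rates of mixing for infinite measure preserving almost Anosov diffeomorphisms, arXiv:1707.09221.
\bibitem{BTT} H. Bruin, D. Terhesiu and M. Todd, Pressure function and limit theorems for almost Anosov flows, arXiv:1811.08293.
\bibitem{BCS} J. Buzzi, S. Crovisier and O. Sarig, Strong positive recurrence and exponential mixing for diffeomorphisms, arXiv:2501.07455.
\bibitem{FLP} A. Fathi, F. Laudenbach and V. Po\'enaru, \emph{Travaux de Thurston sur les surfaces}, Ast\'erisque 66--67 (1979).
\bibitem{GK} M. Gerber and A. Katok, Smooth models of Thurston's pseudo-Anosov maps, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 15 (1982), 173--204.
\bibitem{Go} S. Gou\"ezel, Sharp polynomial estimates for the decay of correlations, \emph{Israel J. Math.} 139 (2004), 29--65.
\bibitem{Hi} K. Hiraide, Expansive homeomorphisms of compact surfaces are pseudo-Anosov, \emph{Osaka J. Math.} 27 (1990), 117--162.
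\bibitem{IL} I. Ibragimov and Yu. Linnik, \emph{Independent and Stationary Sequences of Random Variables}, Wolters-Noordhoff, 1971.
\bibitem{Ka} A. Katok, Bernoulli diffeomorphisms on surfaces, \emph{Ann. of Math.} 110 (1979), 529--547.
\bibitem{Le} J. Lewowicz, Expansive homeomorphisms of surfaces, \emph{Bol. Soc. Brasil. Mat.} 20 (1989).
\bibitem{Lo} A. Lopes, The zeta function, non-differentiability of pressure, and the critical exponent of transition, \emph{Adv. Math.} 101 (1993).
\bibitem{LY} C. Luo and D. Yang, Strong positive recurrence for potential and exponential mixing of equilibrium states of surface diffeomorphisms, arXiv:2602.04275.
\bibitem{Ma} R. Ma\~n\'e, A proof of Pesin's formula, \emph{Ergodic Theory Dynam. Systems} 1 (1981).
\bibitem{MU} R. D. Mauldin and M. Urba\'nski, \emph{Graph Directed Markov Systems}, Cambridge University Press, 2003.
\bibitem{Or} D. Ornstein, \emph{Ergodic Theory, Randomness, and Dynamical Systems}, Yale University Press, 1974.
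\bibitem{PSS} Y. Pesin, S. Senti and F. Shahidi, Area preserving surface diffeomorphisms with polynomial decay of correlations are ubiquitous, arXiv:2003.08503.
\bibitem{PSZ} Y. Pesin, S. Senti and K. Zhang, Thermodynamics of the Katok map, \emph{Ergodic Theory Dynam. Systems} 39 (2019), 764--794.
\bibitem{Sa1} O. Sarig, Subexponential decay of correlations, \emph{Invent. Math.} 150 (2002), 629--653.
\bibitem{Sa2} O. Sarig, Existence of Gibbs measures for countable Markov shifts, \emph{Proc. Amer. Math. Soc.} 131 (2003).
\bibitem{Sa3} O. Sarig, Continuous phase transitions for dynamical systems, \emph{Comm. Math. Phys.} 267 (2006).
\bibitem{V1} D. Veconi, Thermodynamics of smooth models of pseudo-Anosov homeomorphisms, arXiv:1912.09625.
\bibitem{V2} D. Veconi, Polynomial decay of correlations of pseudo-Anosov diffeomorphisms, arXiv:2504.08162.
\bibitem{W} T. Wang, Unique equilibrium states, large deviations and Lyapunov spectra for the Katok map, arXiv:1903.02677.
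\end{thebibliography}

\end{document}
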